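# Hong's problem on the minimum spectral radius has a positive answer for average degree at least 600

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1993 Hong asked whether a connected graph with $n$ vertices, $e$ edges and minimum spectral radius must satisfy $\Delta-\delta\le1$. We prove this whenever $e\ge300n$, and also whenever $e\le4n/3$. For each $n$ this covers all but $O(n)$ of the $\Theta(n^2)$ possible values of $e$. Earlier results covered $\Theta(n\log n)$ values on average. We also show that $\Delta-\delta$ is bounded by an absolute constant for all $n$ and $e$. The proof rewires the graph while carrying along a normal labeling in the sense of Lu and Man.

## 1. Introduction

Let $\rho(G)$ be the largest adjacency eigenvalue of a graph $G$. Write $d_p$ for the degree of a vertex $p$, and $\Delta,\delta$ for the maximum and minimum degree. Let $\mathcal G_{n,e}$ be the set of connected simple graphs with $n$ vertices and $e$ edges. A *minimizer* is a graph of smallest spectral radius in $\mathcal G_{n,e}$.

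**Problem** (Hong [6, Problem 3]; we use the form in Liu and Ning's list [7, Problem 5]). Does every minimizer satisfy $\Delta-\delta\le1$?

### Previous results

The answer is yes in the following cases.

- The classical cases $e\in\{n-1,n\}$ and $n\mid 2e$, and Simić's case $e=n+1$; see [7, 10].
- The cases $e\ge\binom{n-1}2-2$, $e=n^2/4-1$ and $e=n^2/3-1$, due to Cioabă, Gupta and Marques [3].
- The pairs $(n,e)$ for which a connected graph attains the optimum of a weighted relaxation. Ben-Shimon, Eisner and Hoory [2] solved this relaxation in July 2026. They showed that simple graphs attain its optimum for $\Theta(n\log n)$ values of $e$, on average over $n$. They note that the problem remains open for the majority of pairs.

### New results

**Theorem 1.** If $e\ge300n$, then every minimizer in $\mathcal G_{n,e}$ satisfies $\Delta-\delta\le1$.

**Theorem 2.** Let $G$ be a minimizer in $\mathcal G_{n,e}$.

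1. If $e\le4n/3$, then $\Delta-\delta\le1$.
2. For all $n$ and $e$, we have $\Delta-\delta<1000$.

Theorem 1 determines the degree sequence of every minimizer of average degree at least 600, however large $n$ is compared with that degree. It is not a complete solution of Hong's problem: for $4n/3<e<300n$ we prove only the bound in Theorem 2(2). The constants are not optimized.

### Method

We use the $\alpha$-normal labelings of Lu and Man [8, 9]. A labeling bounds the spectral radius from above even if it does not come from an eigenvector. We may therefore rewire a graph and let the labels travel with the edges.

Equalizing the two labels on the most unbalanced edge saves some amount $g>0$. If $\Delta-\delta\ge2$, we can redistribute edges among at most four vertices so that they become well connected to each other. The squared rounding errors total $O(g)$, and Foster's theorem on electrical networks lets us absorb them at a cost of $O(gn/e)$. The saving and the cost are both proportional to $g$, so no lower bound on $g$ is needed.

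The rounding step uses the linear-algebra method of Beck and Fiala [1]. The path estimate in Section 5 is the standard extremal-length argument of Duffin [4].

## 2. Labelings and exchanges

Each edge $pq$ consists of a *half-edge* at $p$ and a half-edge at $q$. A *labeling* of a graph $H$ assigns positive labels $t_{pq}$ and $t_{qp}$ to these half-edges, respectively, with
$$t_{pq}t_{qp}=1.$$
The *load* of $p$ is $L_p=\sum_{q\sim p}t_{pq}$. For a real vector $y$, put
$$\mathcal E_H(y)=\sum_{pq\in E(H)}\bigl(\sqrt{t_{pq}}\,y_p-\sqrt{t_{qp}}\,y_q\bigr)^2 .$$
Expanding the squares gives, for every real $\mu$,
$$\mu\|y\|^2-y^{\mathsf T}A_Hy=\sum_p(\mu-L_p)y_p^2+\mathcal E_H(y).\tag{1}$$

Taking $y$ to be the positive Perron vector gives the graph case of Lu and Man's subnormality lemma:

> **(LM)** If $H$ is connected and all loads are at most $\mu$, then $\rho(H)\le\mu$. The inequality is strict if some load is less than $\mu$.

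If $G$ is connected with positive Perron vector $x$, its *Perron labeling* is $t_{pq}=x_q/x_p$. All its loads equal $\rho(G)$. After division by $\rho(G)$, it is the $\rho(G)^{-2}$-normal labeling of [8, 9].

An *exchange* between distinct vertices $p$ and $q$ redistributes the half-edges at $p$ and $q$ between these two vertices, in such a way that the resulting graph is simple. Every half-edge keeps its label and its opposite half. An exchange therefore produces a labeled graph with the same numbers of vertices and edges. It preserves $L_p+L_q$, and it changes no degree or load outside $\{p,q\}$.

A neighbor of $p$ is *private* with respect to $q$ if it is neither $q$ nor adjacent to $q$. We also call the corresponding half-edge at $p$, and its label, private. Moving a private half-edge from $p$ to $q$ is an exchange. So is swapping a private half-edge at $p$ with a private half-edge at $q$.

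## 3. The most unbalanced edge

In this section $G$ is a minimizer with its Perron labeling, and $\rho=\rho(G)$.

**Lemma 3.** Let $pq$ be an edge with $s=x_p/x_q>1$.

(a) The private labels at $p$ have a larger sum than those at $q$. In particular, $p$ has a private neighbor.

(b) Every private label at $p$ is at least $s-1/s$.

(c) If a private label at $p$ exceeds a private label at $q$, it does so by at least $s-1/s$.

*Proof.* Apart from the edge $pq$, the labels at $p$ sum to $\rho-1/s$, and those at $q$ sum to the smaller number $\rho-s$. A common neighbor $w$ has $t_{pw}<t_{qw}$. This proves (a).

If (b) or (c) fails, a move or a swap transfers a net load $\tau\in(0,s-1/s)$ from $p$ to $q$. The new graph is connected, because it still contains $pq$. Relabel $pq$ with $1/s+\tau$ at $p$ and the reciprocal at $q$. The load at $p$ is then $\rho$. Since
$$(1/s+\tau)(s-\tau)=1+\tau(s-1/s-\tau)>1,$$
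the load at $q$ is less than $\rho$. By (LM), this contradicts minimality. ∎

**Lemma 4.** Suppose $G$ is not regular, and let $r$ be its largest label. Then $1<r<3/\sqrt2$. Moreover, some edge $uv$ satisfies $x_u/x_v=r$ and $d_u>d_v$.

*Proof.* All labels lie in $[1/r,r]$. If $r=1$, every degree equals $\rho$. Hence $r>1$.

Among the edges $uv$ with $x_u/x_v=r$, choose one with $x_u$ largest. Every label at $u$ is then less than $r$. So a label at $u$ cannot exceed a label at $v$ by $r-1/r$ or more. By Lemma 3(c), every private label at $u$ is at most every private label at $v$. By Lemma 3(a), $u$ must have more private neighbors than $v$. Thus $d_u>d_v$.

Suppose now that $r\ge3/\sqrt2$. Put $v_0=v$, $v_1=u$, and $s_i=x_{v_i}/x_{v_{i-1}}$. As long as $s_i>1$, Lemma 3(a) lets us choose a private neighbor $v_{i+1}$ of $v_i$ with respect to $v_{i-1}$. We claim that
$$s_{i+1}\ge r-1/s_i>\sqrt2\qquad(i\ge1).\tag{2}$$
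For $i=1$ this follows from Lemma 3(b), since $s_1=r>\sqrt2$.

Let $i\ge2$ and assume (2) for smaller indices. Lemma 3(b) gives
$$s_{i+1}\ge s_i-1/s_i>1/\sqrt2>1/s_{i-1}.$$
The vertices $v_{i-2}$ and $v_i$ are distinct and nonadjacent. Hence $1/s_{i-1}$ is a private label at $v_{i-1}$ with respect to $v_i$. Lemma 3(c) and the induction hypothesis give
$$s_{i+1}\ge 1/s_{i-1}+s_i-1/s_i\ge r-1/s_i>\sqrt2 .$$
This proves (2). But then $x_{v_i}$ increases strictly forever, which is impossible in a finite graph. ∎

## 4. Mixing two vertices

We now also give each half-edge a nonnegative *weight*, which travels with it under exchanges. Let $K_p$ be the total weight at $p$. Fix a real number $\rho$, and call $\sigma_p=\rho-L_p$ the *slack* at $p$.

**Lemma 5.** Consider a labeled simple graph with labels in $[1/r,r]$ and weights in $[0,r]$. Put $W=r-1/r$. Let $p\ne q$, and let $\lambda\in[0,1]$ be such that $\lambda(d_p-d_q)$ is an integer. There is an exchange between $p$ and $q$ whose new values, marked by primes, satisfy
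$$d_p'=(1-\lambda)d_p+\lambda d_q,\tag{3}$$
$$\bigl|K_p'-(1-\lambda)K_p-\lambda K_q\bigr|\le2r,\tag{4}$$
$$(\sigma_p')^2+(\sigma_q')^2\le\sigma_p^2+\sigma_q^2+W^2/2.\tag{5}$$
Statements (3) and (4) also hold with $p$ and $q$ interchanged.

We call such an exchange a *$\lambda$-mix* of $p$ and $q$.

*Proof.* Assume $D=d_p-d_q\ge0$. Form *couples*, each consisting of one half-edge at $p$ and one at $q$, as follows.

- For each common neighbor, couple the two half-edges leading to it.
- If $pq$ is an edge, couple its two halves.
- Couple each private half-edge at $q$ with its own private half-edge at $p$.

There remain $D$ private half-edges at $p$, which we call *singles*. To *activate* a couple is to swap its two members. To activate a single is to move it to $q$. Any set of activations leaves the graph simple, and so is an exchange.

Index the couples and singles by $i\in I$. Let $\alpha_i$ and $\beta_i$ be the net load and net weight that activating $i$ transfers from $p$ to $q$. For a couple, $|\alpha_i|\le W$ and $|\beta_i|\le r$. For a single, $\alpha_i\in[1/r,r]$ and $\beta_i\in[0,r]$.

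Consider the polytope of all $\xi\in[0,1]^I$ with
$$\sum_{i\text{ single}}\xi_i=\lambda D,\qquad \sum_i\alpha_i\xi_i=\lambda(L_p-L_q),\qquad \sum_i\beta_i\xi_i=\lambda(K_p-K_q).$$
It contains the constant vector $\lambda$, so it has an extreme point $\xi$. The coefficient columns at the fractional coordinates of $\xi$ are linearly independent. Thus at most three coordinates are fractional. At most two of these are couples, since the column of a couple has first entry zero. Since $\lambda D$ is an integer, the number of fractional singles is not exactly one.

Freeze the integral coordinates of $\xi$, discard the third equation, and take an extreme point $\eta$ of the resulting polytope. By the same reasoning, either $\eta$ is integral, or its only fractional coordinate is a couple, or its only fractional coordinates are two singles with sum 1.

In each case $\eta$ is a convex combination of at most two $0/1$ vectors. These satisfy the first equation and agree with $\xi$ on the frozen coordinates. Their load transfers differ by at most $W$.

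Choose one of these vectors, $\varepsilon$, at random with mean $\eta$, and activate the indices with $\varepsilon_i=1$. Then (3) holds. The load transfer $\tau$ has mean $\lambda(\sigma_q-\sigma_p)$ and variance at most $W^2/4$. Hence
$$\begin{aligned}
\mathbb E\bigl[(\sigma_p+\tau)^2+(\sigma_q-\tau)^2\bigr]
&\le((1-\lambda)\sigma_p+\lambda\sigma_q)^2+(\lambda\sigma_p+(1-\lambda)\sigma_q)^2+W^2/2\\
&\le\sigma_p^2+\sigma_q^2+W^2/2 .
\end{aligned}$$
So some outcome satisfies (5).

It remains to check (4), that is, $|\sum_i\beta_i(\varepsilon_i-\xi_i)|\le2r$. Only the fractional coordinates of $\xi$ contribute, and each such couple contributes at most $r$ in absolute value.

On the fractional singles there are at most three differences $\varepsilon_i-\xi_i$, and they sum to zero. One sign occurs at most once, so their positive and negative parts have the same total, which is at most 1. The singles together therefore contribute at most $r$ in absolute value. If fractional singles occur, there is at most one fractional couple. Otherwise there are at most two. This proves (4).

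The statements for $q$ follow because total degree and total weight are preserved. ∎

## 5. A well-connected vertex

We use Foster's theorem [5] in its standard weighted form. In a finite network with positive edge conductances $c_f$, let $R_f$ be the effective resistance between the ends of the edge $f$. Then $\sum_f c_fR_f$ equals the number of vertices minus the number of components.

**Lemma 6.** Let $G\in\mathcal G_{n,e}$ with $e\ge300n$. Give $G$ its Perron labeling, with largest label $r$. Let $T$ be a set of three vertices. There are distinct vertices $z,o\notin T$ and half-edge weights in $[0,r]$, vanishing away from $z$ and with $K_z>297$, that have the following property.

Let $z\in S\subseteq T\cup\{z\}$. Obtain $H$ from $G$ by relabeling edges with both ends in $S$, and then performing exchanges between vertices of $S$. Let $K_p$ denote the total weights in $H$. Then for every vector $y$,
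$$\mathcal E_H(y)\ge\sum_{p\in S}K_p(y_p-\gamma)^2,\qquad\text{where }\gamma=x_zy_o/x_o.\tag{6}$$
If $K_p>0$ for all $p\in S$, then $H$ is connected.

*Proof.* The graph $G-T$ has $n'=n-3$ vertices and $e'\ge e-3(n-3)-3$ edges. Thus
$$\frac{e'}{n'}\ge\frac{e-3}{n-3}-3\ge297 .$$
Give each edge $pq$ of $G-T$ the conductance $c_{pq}=x_px_q$. By Foster's theorem, some edge $zo$ has effective resistance $R$ with $x_zx_oR<n'/e'$. Name its ends so that $x_z\le x_o$. Then
$$\frac1{x_z^2R}>297 .$$

Put voltage 1 at $z$ and voltage 0 at $o$. The resulting current is an acyclic flow of value $1/R$. Decompose it into paths $P$ from $z$ to $o$ in $G-T$, with values $\varphi_P>0$. For each edge $f$ carrying current, let $\omega_f\in(0,1]$ be its voltage drop. Then
$$\sum_P\varphi_P=\frac1R,\qquad\sum_{P\ni f}\varphi_P=c_f\omega_f,\qquad\sum_{f\in P}\omega_f=1 .$$

If $zw$ carries current, give its half-edge at $z$ the weight
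$$x_z^{-2}\sum_{P\ni zw}\varphi_P=\frac{x_w}{x_z}\,\omega_{zw}\le r .$$
Give all other half-edges weight zero. The total weight is $1/(x_z^2R)>297$.

Identify the edges of $H$ with the edges of $G$ from which they came. Each path $P$ meets $S$ only at $z$. It therefore survives in $H$ with all its labels, except that it now starts at some vertex $p(P)\in S$.

An edge $f$ carrying current contributes $c_fh_f^2$ to $\mathcal E_H(y)$, where $h_f$ is defined as follows.

- If $f$ was $zw$ and is now $pw$, then $h_f=y_p/x_z-y_w/x_w$.
- If $f=ww'$ avoids $z$ and is oriented along the current, then $h_f=y_w/x_w-y_{w'}/x_{w'}$.

These differences telescope along each path:
$$\sum_{f\in P}h_f=\frac{y_{p(P)}-\gamma}{x_z}.$$
By Cauchy–Schwarz and $\sum_{f\in P}\omega_f=1$,
$$\mathcal E_H(y)\ge\sum_P\varphi_P\sum_{f\in P}\frac{h_f^2}{\omega_f}\ge\sum_P\frac{\varphi_P}{x_z^2}\,(y_{p(P)}-\gamma)^2=\sum_{p\in S}K_p(y_p-\gamma)^2 .$$

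Finally, if $K_p>0$, then one of the paths joins $p$ to $o$ in $H$. Every vertex outside $S$ has a shortest path to $S$ in $G$. That path survives in $H$, possibly ending at a different vertex of $S$. This proves the last assertion. ∎

## 6. Proof of Theorem 1

Suppose $G$ is a minimizer with $e\ge300n$ and $\Delta-\delta\ge2$. Give it its Perron labeling and put $\rho=\rho(G)$. Take $r,u,v$ from Lemma 4, and set
$$g=r+1/r-2 .$$
Then $0<g<0.6$ and $W^2=(r-1/r)^2=g(g+4)$.

If $d_u=d_v+1$, choose a vertex $a$ with $d_a\notin\{d_u,d_v\}$. Such a vertex exists because $\Delta-\delta\ge2$. If $d_u\ge d_v+2$, let $a$ be any third vertex. Apply Lemma 6 with $T=\{u,v,a\}$, and let $\kappa>297$ be the total weight at $z$.

### Step 1. Equalize the labels on $uv$

Replace both labels on $uv$ by 1. All labels remain in $[1/r,r]$. The only nonzero slacks are $\sigma_u=1/r-1$ and $\sigma_v=r-1$. Thus
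$$\sum_p\sigma_p=g,\qquad\sum_p\sigma_p^2=g(g+2).\tag{7}$$

### Step 2. Spread the weight

**Claim.** Let $z,p,q$ be distinct vertices with total weights $K,0,0$, respectively. Suppose that $d_p\ne d_q$, and that some two of $d_z,d_p,d_q$ differ by at least 2. Then at most three mixes among these vertices give each of them weight at least $K/6-3r$.

*Proof.* Put $m=d_p-d_z$ and $m'=d_q-d_z$, naming $p,q$ so that $|m|\ge|m'|$. The hypotheses leave three cases.

*Case A: $|m|\ge3$, or $|m|=2$ and $m'$ is odd.* Choose $\lambda\in[1/4,2/3]$ so that $\lambda m$ is an integer of the same parity as $m'$. For $|m|=2$, take $\lambda=1/2$. For $|m|\ge3$ the choice is possible because $[|m|/4,\,2|m|/3]$ contains two consecutive integers.

Perform a $\lambda$-mix of $z$ and $p$. By (4), $p$ now has weight at least $K/4-2r$, and $z$ has weight at least $K/3-2r$. By (3), the degrees of $z$ and $q$ now have the same parity. A $\frac12$-mix of $z$ and $q$ gives each of them weight at least $K/6-3r$.

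*Case B: $|m|=2$ and $m'=0$.* Perform a $\frac12$-mix of $z$ and $q$, which changes no degree. Then perform a $\frac12$-mix of $z$ and $p$. All three weights are at least $K/4-3r$.

*Case C: $|m|\in\{1,2\}$ and $m'=-m$.* Perform a $\frac12$-mix of $p$ and $q$. Both now have degree $d_z$ and weight zero. Then perform the two mixes of Case B. ∎

If some two of $d_z,d_u,d_v$ differ by at least 2, put $S=\{z,u,v\}$. Since $d_u\ne d_v$, we can apply the Claim to these vertices.

Otherwise $d_u=d_v+1$ and $d_z\in\{d_u,d_v\}$. In this case put $S=\{z,u,v,a\}$. Perform a $\frac12$-mix of $z$ with whichever of $u,v$ has the same degree as $z$. Both receive weight at least $\kappa/2-2r$, and no degree changes. The vertex $z$, the other of $u,v$, and the vertex $a$ have three distinct degrees. Apply the Claim to them.

In either case, at most four mixes within $S$ produce a labeled simple graph $H$ in which
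$$K_p\ge\frac{\kappa/2-2r}{6}-3r=\frac\kappa{12}-\frac{10r}3>17\qquad(p\in S).\tag{8}$$
By Lemma 6, $H$ is connected. Hence $H\in\mathcal G_{n,e}$.

### Step 3. Compare the spectral radii

The slacks of $H$ vanish outside $S$. Mixes preserve the total slack, so (5) and (7) give
$$\sum_{p\in S}\sigma_p=g,\qquad\sum_{p\in S}\sigma_p^2\le g(g+2)+2W^2=g(3g+10)<12g .$$
In particular $|\sigma_p|<3$. By (8), $K_p+\sigma_p>14$ for all $p\in S$.

Let $y$ be the positive Perron vector of $H$. Then $\gamma=x_zy_o/x_o>0$. Minimizing a quadratic in $y_p$ shows that
$$\sigma_py_p^2+K_p(y_p-\gamma)^2\ge\frac{\sigma_pK_p}{K_p+\sigma_p}\,\gamma^2=\Bigl(\sigma_p-\frac{\sigma_p^2}{K_p+\sigma_p}\Bigr)\gamma^2 .$$
Now (1) and (6) yield
$$(\rho-\rho(H))\|y\|^2\ge\sum_{p\in S}\bigl[\sigma_py_p^2+K_p(y_p-\gamma)^2\bigr]\ge\Bigl(g-\frac{12g}{14}\Bigr)\gamma^2>0 .$$
Thus $\rho(H)<\rho(G)$, contradicting the minimality of $G$. ∎

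## 7. Proof of Theorem 2

**Part 1.** For $e=n-1$ and $e=n$, the minimizers are the path and the cycle. So let $j=e-n\ge1$. Then $n\ge3j$ and $n\ge4$.

We first bound the minimum spectral radius. Take a cycle of length $\ell=\max(2j,3)$ and $j$ disjoint pairs of its vertices. Join each pair by a new path with at least one inner vertex, using $n-\ell\ge j$ inner vertices in total. This graph lies in $\mathcal G_{n,e}$.

Label each path edge that meets the cycle with $\sqrt3-1$ at its cycle end and $(\sqrt3+1)/2$ at its other end. Let all other labels be 1. Every load is at most $1+\sqrt3$. By (LM), a minimizer $G$ has
$$\rho=\rho(G)\le1+\sqrt3<2\sqrt2 .$$

Suppose a vertex $p$ of $G$ has degree at least 4. Let its smallest Perron label be $1/s$, on the edge $pq$. Then $4/s\le\rho$, so $s>\sqrt2$.

The label of $pq$ at $q$ is $s$. Each common neighbor $w$ of $p$ and $q$ gives a further label $x_w/x_q\ge1$ at $q$. Since $s+2>\rho$, there is at most one common neighbor. So $p$ has at least two private labels, each at least $s-1/s$ by Lemma 3(b). It has at least two other labels, each at least $1/s$. Hence $\rho\ge2s>2\sqrt2$, a contradiction.

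Thus $\Delta\le3$. A minimizer with $e\ge n$ has no vertex of degree one [3, Lemma 3.2]. Therefore $\Delta-\delta\le1$.

**Part 2.** By Theorem 1, we may assume that $e<300n$. We may also assume that $G$ is not regular.

A graph in $\mathcal G_{n,e}$ minimizing $\sum_p d_p^2$ has degrees differing by at most one. Indeed, if $d_p\ge d_q+2$, then $p$ has at least two private neighbors with respect to $q$. One of them lies off a fixed shortest path from $p$ to $q$. Moving the corresponding half-edge from $p$ to $q$ preserves connectivity and lowers the sum of squared degrees.

So $\mathcal G_{n,e}$ contains a graph with maximum degree $\lceil2e/n\rceil\le600$, and hence $\rho=\rho(G)\le600$. The Perron labels of $G$ lie in $[1/r,r]$ and sum to $\rho$ at each vertex. Every degree of $G$ therefore lies in $[\rho/r,\rho r]$. By Lemma 4,
$$\Delta-\delta\le\rho\,(r-1/r)<600\Bigl(\frac3{\sqrt2}-\frac{\sqrt2}3\Bigr)<1000 .\qquad∎$$
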